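\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\begin{document}

\title{Extremal $2$-lifts: a proof without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of P. Csikv\'ari. It states that, under a sign condition on the $2\times 2$ minors of a matrix $A$, the partition function $Z(H,A)$ is maximized among the $2$-lifts $H$ of a graph $G$ by $G\cup G$ or by $G\times K_2$. We write $Z(H,A)$ as a sum of non-negative terms, and one change of variables shows that every non-zero term equals the corresponding term of the extremal lift. The same argument allows vertex weights and determines the case of equality.
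\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph on $v(G)$ vertices, let $A=(a_{ij})$ be a non-negative symmetric $q\times q$ matrix, and put $[q]=\{1,\dots,q\}$. Independent sets, colorings and the states of many spin models are counted by the partition function
\begin{align}
Z(G,A)=\sum_{\varphi:V(G)\to [q]}\ \prod_{uv\in E(G)}a_{\varphi(u),\varphi(v)}.
\end{align}
Which $d$-regular graphs make $Z(G,A)^{1/v(G)}$ large, and which make it small?

J. Kahn \cite{Kahn} proved that for independent sets $K_{d,d}$ is the maximizer among bipartite graphs. Y. Zhao \cite{Zhao1} extended this to all graphs by comparing $G\cup G$ with $G\times K_2$. P. Csikv\'ari \cite{Csi} compared these two graphs with all other $2$-lifts of $G$, and deduced that for many matrices the infimum is approached by graphs of large girth.

\begin{Def}
For a signing $\sigma:E(G)\to\{1,-1\}$, the \emph{$2$-lift} $G_\sigma$ is the following graph on $V(G)\times\{0,1\}$. An edge $uv$ of sign $1$ gives the edges $(u,0)(v,0)$ and $(u,1)(v,1)$. An edge $uv$ of sign $-1$ gives the edges $(u,0)(v,1)$ and $(u,1)(v,0)$. The constant signings give $G_{1}=G\cup G$ and $G_{-1}=G\times K_2$. We call $\{(u,0),(u,1)\}$ the \emph{fiber} of $u$.
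\end{Def}

Suppose that the fibers of two adjacent vertices are colored by the ordered pairs $x=(i,j)$ and $y=(k,l)$. Depending on the sign, the product of the two edge weights between the fibers is
\begin{align}
A^{=}(x,y)=a_{ik}a_{jl}\qquad\mbox{or}\qquad A^{\times}(x,y)=a_{il}a_{jk}.
\end{align}
This defines two symmetric matrices indexed by $[q]^2$. Set $D=\frac12(A^{=}-A^{\times})$. Our goal is a simpler proof of the main theorem of \cite{Csi}.

\begin{Th}[P. Csikv\'ari {\cite[Theorem 4.2]{Csi}}]\label{main}
Let $H$ be a $2$-lift of $G$, let $A$ be non-negative and symmetric, and let $S$ be a $q^2\times q^2$ diagonal matrix with diagonal entries $s(x)\in\{1,-1\}$.
\smallskip

\noindent (a) If $SDS\geq 0$ entrywise, then $Z(H,A)\leq Z(G\cup G,A)$.
\smallskip

\noindent (b) If $SDS\leq 0$ entrywise, then $Z(H,A)\leq Z(G\times K_2,A)$.
\end{Th}

For example, take $s(i,j)=1$ for $i\leq j$ and $s(i,j)=-1$ for $i>j$. Then every non-zero entry of $2SDS$ is a $2\times 2$ minor of $A$. So (a) applies when all these minors are non-negative, as in the Widom--Rowlinson and ferromagnetic Ising models. Part (b) applies when they are all non-positive, as for independent sets.

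Our proof also yields the following supplement, which is not in \cite{Csi}. If $A$ has rank at most $1$, then $A^==A^\times$ and all $2$-lifts have the same partition function.

\begin{Th}\label{equality}
If $A$ has rank at least $2$, then equality holds in part (a), respectively (b), of Theorem~\ref{main} if and only if $H$ can be turned into $G\cup G$, respectively $G\times K_2$, by exchanging the two labels in some of the fibers.
\end{Th}

\subsection{Methods.}
The proof in \cite{Csi} expands $A^=$ and $A^\times$ around their \emph{mean}. The remainders $\pm D$ have entries of both signs, and the work lies in controlling these signs. A sign-reversing involution removes the non-Eulerian edge sets. Each surviving term is then expanded again, along the positive and negative parts of $D$. Finally, the negative factors are shown to form a cut, and cuts of Eulerian graphs are even.

We expand around the entrywise \emph{minimum} of $A^=$ and $A^\times$ instead. No negative term appears, so there is no cancellation, no second expansion and no parity argument. The matrix $S$ is applied to a single coloring, and this tells us how to relabel the fibers. The idea descends from Zhao's swapping trick \cite{Zhao1,Zhao2}, its weighted version due to A. Sah, M. Sawhney, D. Stoner and Y. Zhao \cite{SSSZ}, and the Fortuin--Kasteleyn expansion \cite{FK}. No result of these papers is used in the proof.

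\subsection{Connection with the infinite regular tree.}
Since $Z(G\cup G,A)=Z(G,A)^2$, part (a) says that passing to a $2$-lift never increases $Z(G,A)^{1/v(G)}$. Part (b) says the same for bipartite $G$, because then $G\times K_2\cong G\cup G$. By an observation of N. Linial, suitable repeated $2$-lifts make the girth tend to infinity. This is how the extremality of the infinite regular tree is obtained in \cite[Section 1.2]{Csi}.
\bigskip

Section~\ref{warm-up} illustrates the idea on independent sets and may be skipped. Section~\ref{proof} contains the entire proof of Theorem~\ref{main}. Section~\ref{extras} treats equality and vertex weights, Section~\ref{other} discusses earlier ideas, and Section~\ref{end} closes with a question.

\section{Warm-up: independent sets}\label{warm-up}

For a set $I\subseteq V(G)\times\{0,1\}$, let $F(I)$ consist of the edges $uv$ of $G$ such that $I$ meets the fibers of both $u$ and $v$. Whether $I$ is independent in a $2$-lift depends only on the signs of the edges in $F(I)$.

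Suppose that $F=F(I_0)$ for some independent set $I_0$ of $H$. Relabel the fibers so that $(u,0)\in I_0$ whenever $I_0$ meets the fiber of $u$. Since $I_0$ is independent, every edge of $F$ now has sign $-1$. Hence the relabeled $H$ and $G\times K_2$ have exactly the same independent sets $I$ with $F(I)=F$. Summing over $F$, we see that $H$ has at most as many independent sets as $G\times K_2$.

\section{Proof of Theorem~\ref{main}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H=G_\sigma$. Put $\varepsilon=1$ in case (a) and $\varepsilon=-1$ in case (b), so that the claim is $Z(G_\sigma,A)\leq Z(G_\varepsilon,A)$. Let $M$ be the entrywise minimum of $A^=$ and $A^\times$, and write
\begin{align}
A^{=}=M+R_{1},\qquad A^{\times}=M+R_{-1}.
\end{align}
The matrices $M,R_1,R_{-1}$ are symmetric and non-negative, and they have two properties.
\begin{itemize}
\item[(i)] \emph{Reversing one of the pairs $x,y$ preserves $M(x,y)$ and exchanges $R_1(x,y)$ with $R_{-1}(x,y)$.} Indeed, it exchanges $a_{ik}a_{jl}$ with $a_{il}a_{jk}$.
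\item[(ii)] \emph{If $R_t(x,y)>0$, then $t\,s(x)s(y)=\varepsilon$.} Indeed, $D(x,y)$ is then non-zero with sign $t$, while $s(x)D(x,y)s(y)$ has sign $\varepsilon$ by hypothesis.
\end{itemize}

View a coloring of $G_\sigma$ as a map $\varphi:V(G)\to[q]^2$, where $\varphi_u$ is the ordered pair of colors of $(u,0)$ and $(u,1)$. The edge $uv$ contributes the factor $(M+R_{\sigma(uv)})(\varphi_u,\varphi_v)$. Multiplying out gives $Z(G_\sigma,A)=\sum_{F\subseteq E(G)}w_\sigma(F)$, where
\begin{align}\label{w}
w_\sigma(F)=\sum_{\varphi:V(G)\to[q]^2}\ \prod_{uv\in F}R_{\sigma(uv)}(\varphi_u,\varphi_v)\prod_{uv\in E(G)\setminus F}M(\varphi_u,\varphi_v)\ \geq\ 0.
\end{align}
The same holds for the constant signing $\varepsilon$. So it suffices to show that $w_\sigma(F)$ is either $0$ or $w_\varepsilon(F)$.

Suppose that $w_\sigma(F)>0$. Fix one map $\psi$ whose term in \eqref{w} is positive, and set $\tau(u)=s(\psi_u)$. By (ii),
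\begin{align}\label{switch}
\sigma(uv)\tau(u)\tau(v)=\varepsilon\qquad\mbox{for every } uv\in F.
\end{align}
Now change variables in \eqref{w} by reversing the pair $\varphi_u$ at each vertex $u$ with $\tau(u)=-1$. As $\tau$ is fixed, this is a bijection on the maps $\varphi$. By (i), the factors $M$ do not change, and for $uv\in F$ the factor $R_{\sigma(uv)}$ becomes $R_{\sigma(uv)\tau(u)\tau(v)}=R_\varepsilon$. Hence $w_\sigma(F)=w_\varepsilon(F)$.
\end{proof}

\section{Equality and vertex weights}\label{extras}

Call $F\subseteq E(G)$ \emph{frustrated} if no map $\tau:V(G)\to\{1,-1\}$ satisfies \eqref{switch}. We have shown that $w_\sigma(F)=0$ for frustrated $F$. For every other $F$, the change of variables gives $w_\sigma(F)=w_\varepsilon(F)$. Therefore
\begin{align}\label{gap}
Z(G_\varepsilon,A)-Z(G_\sigma,A)=\sum_{F\ \mathrm{frustrated}}w_\varepsilon(F).
\end{align}

\begin{proof}[Proof of Theorem~\ref{equality}]
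If $a_{ij}=\sqrt{a_{ii}}\sqrt{a_{jj}}$ for all $i,j$, then $A$ has rank at most $1$. So some pair $x=(i,j)$ has $2D(x,x)=a_{ii}a_{jj}-a_{ij}^2\neq 0$. Since $D$ and $SDS$ have the same diagonal, this number has sign $\varepsilon$, that is, $R_\varepsilon(x,x)>0$. The constant map $\varphi\equiv x$ now shows that $w_\varepsilon(E(G))>0$.

If equality holds, then by \eqref{gap} the set $E(G)$ is not frustrated, so some $\tau$ satisfies \eqref{switch} on all edges. Exchanging the labels in the fibers with $\tau(u)=-1$ turns $G_\sigma$ into $G_\varepsilon$. The converse holds because isomorphic graphs have the same partition function.
\end{proof}

Next suppose that every vertex of color $i$ carries an extra weight $\nu(i)>0$. In \eqref{w}, a vertex $u$ with $\varphi_u=(i,j)$ then contributes the factor $\nu(i)\nu(j)$. This factor is positive and is not affected by reversal, so the proofs of Theorems~\ref{main} and \ref{equality} apply unchanged. We recover \cite[Theorem 5.1]{Csi} without blowing up the matrix or approximating the weights by rationals.

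\section{Swapping and random-cluster ideas}\label{other}

The encoding of a $2$-lift by $A^=$ and $A^\times$, and the symmetry under reversal of a pair, are taken from \cite{Csi}. The matrices $R_{\pm1}$ are twice the positive and negative parts of $D$, which occur in the second expansion there. We know of no other earlier proof of Theorem~\ref{main} in full generality. For binary models with log-supermodular factors, N. Ruozzi \cite{Ruo} proved the analogue of (a) for lifts of every degree, and P. Vontobel \cite{Von} gave another proof for the $2$-lifts of a class of such models.

\subsection{The swapping trick.}
Relabeling fibers according to a set of critical edges is Zhao's idea \cite{Zhao1,Zhao2}. The argument closest to ours is that of Sah, Sawhney, Stoner and Zhao \cite[Lemma 3.4]{SSSZ}, which proves the case $q=2$, $H=G\cup G$ of part (b). They use auxiliary real variables on the edges and swap along a bipartition of the ``unsafe'' edges. These edges play the role of our set $F$. What we add is the observation that the matrix $S$ supplies the required swap for every $q$, every $2$-lift and both signs.

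When $\sigma\equiv1$ and $\varepsilon=-1$, our proof uses (ii) only for $t=1$. Thus $Z(G,A)^2\leq Z(G\times K_2,A)$ holds as soon as the graph on $[q]^2$ that joins $x$ to $y$ when $D(x,y)>0$ is bipartite. For $0$--$1$ matrices this is Zhao's theorem on bipartite swapping targets \cite{Zhao2}.

\subsection{Random clusters.}
Splitting an edge weight into a minimum and an excess goes back to C. Fortuin and P. Kasteleyn \cite{FK}. For two copies of a model it underlies the cluster swapping of S. Sheffield \cite{She}. For the Ising model with couplings of both signs, the counterpart of \eqref{gap} is well known; see \cite[Section 7]{Aiz} and \cite[Section 4]{Lupu}.

\section{Concluding remarks}\label{end}

The sign condition is sufficient but not necessary. Consider the ferromagnetic Potts matrix $a_{ij}=1+c\,\delta_{ij}$ with $c>0$ and $q\geq3$. The three entries of $2D$ between the pairs $(1,2)$, $(1,3)$ and $(2,3)$ are $c$, $c$ and $-c$. Conjugation by $S$ preserves their product, so the hypothesis of (a) fails. Nevertheless its conclusion holds, by arguments based on correlation inequalities \cite{Ruo2,Csi}.

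\begin{Prob}
Can the $2$-lift inequality for the ferromagnetic Potts model also be proved by a term-by-term comparison like the one in Section~\ref{proof}?
\end{Prob}

\end{document}
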